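# The stochastic IRF model beyond one row, and the space-time scaling limit of the dynamic SSEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin computed moments of the stochastic IRF model at points of a single row, and deduced one-point asymptotics for the dynamic symmetric simple exclusion process (SSEP). We extend his formula to all down-right paths and strengthen it to an explicit description of the joint law. We then determine the multi-time scaling limit of the dynamic SSEP for general initial data. The displaced particles and holes converge to a branching process of Poisson–Dirichlet type. For step initial data, the squared height at the origin converges to a continuous permanental process with an explicit nonsymmetric kernel.

## 1. Results

### 1.1. Previous work

Borodin [B, Theorem 1.1] gave a contour integral for certain moments of the stochastic IRF model at points of one row. Surprisingly, the integral does not depend on the dynamic parameter. He deduced that the height of the dynamic SSEP with step initial data has order $T^{1/4}$, with a one-point limit expressed through a gamma variable [B, Theorem 11.2(iv)].

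Aggarwal [A] extended the formula to fused weights and proved a one-point limit for a related discrete-time process. Markov dualities were found by Borodin–Corwin [BC], Groenevelt–Wagenaar [GW] and Kuan–Zhou [KZ]. Corwin–Ghosal–Matetski [CGM] obtained an SPDE limit in a different, weakly asymmetric regime. For non-dynamic models, moments on down-right paths are due to Bufetov–Korotkikh [BK].

To my knowledge, the four theorems below are new. Theorems 1 and 2 strengthen Borodin's moment formula. Theorems 3 and 4 replace his one-point limit by a limit process.

### 1.2. The IRF model

We use multiplicative parameters. In the notation of [B] they are
$$q=e^{-4\pi i\eta},\qquad \gamma=e^{-2\pi i\lambda_0},\qquad b_x=e^{2\pi i(z_x+\Lambda_x\eta)},\qquad c_y=e^{2\pi i(\eta-w_y)}.$$
For $x,y\ge0$, let $h(x,y)$ be the height of the face $[x,x+1]\times[y,y+1]$; this is $\mathfrak h(x+1,y)$ in [B]. The boundary values are $h(x,0)=0$ and $h(0,y)=y$. Attach to each face the numbers
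$$u=q^{h},\qquad v=\gamma q^{\,y-h-\Lambda_1-\dots-\Lambda_x}.$$
The filling $\lambda$ of the face then satisfies $e^{2\pi i\lambda}=u/v$.

The faces around a vertex $(x,y)\in\mathbb Z_{\ge1}^2$ are $NE=(x,y)$, $SE=(x,y-1)$, $SW=(x-1,y-1)$ and $NW=(x-1,y)$. Put
$$k=h(SW)-h(SE),\qquad j=h(NW)-h(SW)\in\{0,1\},\qquad \zeta=b_xc_y,\qquad \Lambda=\Lambda_x,$$
and let $(u,v)$ be the values at $SE$. Then $h(NE)=h(SE)$ with probability $\pi_j$, and $h(NE)=h(SE)+1$ otherwise, where
$$\pi_0=\frac{(1-\zeta q^k)(u-q^{-k}v)}{(1-\zeta)(u-v)},\qquad 
\pi_1=\frac{(1-q^{k-\Lambda})(u-\zeta q^{\Lambda-k}v)}{(1-\zeta)(u-v)}.$$
These are the weights $a_k^{\rm stoch}$ and $b_k^{\rm stoch}$ of [B, (1.1)]. The case $\gamma=0$ is the ordinary stochastic higher spin six vertex model.

As in [B], expectations are finite sums and do not require positive weights. All identities are rational in the parameters, which we take to be generic, except that $\gamma=0$ is allowed.

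Call faces $P_k=(x_k,y_k)$, $1\le k\le n$, a *chain* if $x_1\ge\dots\ge x_n$ and $y_1\le\dots\le y_n$. Set
$$F_{(x,y)}(z)=\prod_{i=1}^x\frac{b_i-q^{-\Lambda_i}z}{b_i-z}\prod_{j=1}^y\frac{1-qc_jz}{1-c_jz}.$$

**Theorem 1.** For every chain,
$$\mathbb E\prod_{k=1}^n\frac{(u(P_k)-q^{k-1})(v(P_k)-q^{k-1})}{\gamma-q^{k-1}}
=q^{\binom n2}\oint\!\cdots\!\oint\prod_{i<j}\frac{z_i-z_j}{z_i-qz_j}\prod_{k=1}^nF_{P_k}(z_k)\frac{dz_k}{2\pi i z_k},\tag{1.1}$$
where each contour consists of small positively oriented circles around $c_1^{-1},\dots,c_{y_n}^{-1}$.

Borodin's theorem is the case $y_1=\dots=y_n$. Our proof does not use his.

The next theorem explains the independence of $\gamma$. Suppose that the $\Lambda_x$ are positive integers; general spins are treated at the end of Section 3. Fix a finite path of faces that starts at $(0,y_0)$ and makes unit steps right or down. Sample the height function $h^\circ$ of the model with $\gamma=0$, and proceed as follows.

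* A down step consists of one *move*. A right step across column $x$ consists of $\Lambda_x$ moves. If $h^\circ$ drops by $j$ in a step, its first $j$ moves are *occupied* and the rest are *empty*.
* Start from $(u,v,w)=(q^{y_0},\gamma,q^{y_0})$.
* In each move put $\omega=w$ if the move is occupied and $\omega=0$ if it is empty. Replace $u$ by $u/q$ with probability
$$p=\frac{(u-1)(\omega-v)}{(\omega-1)(u-v)},\tag{1.2}$$
and otherwise replace $v$ by $v/q$. If the move is occupied, also replace $w$ by $w/q$.

**Theorem 2.** The resulting values of $u$ at the faces of the path have the joint law of $q^h$ in the IRF model with parameter $\gamma$. If $0<q<1$ and $\gamma\le0$, all the numbers (1.2) that occur lie in $[0,1]$.

### 1.3. The dynamic SSEP

Fix $a>0$, which is $-\lambda$ in [B]. A state is a function $s:\mathbb Z\to\mathbb Z$ with $|s_{x+1}-s_x|=1$ and $s_x=|x|$ for large $|x|$. A local minimum jumps up by $2$ at rate $\frac{s_x+a}{s_x+a+1}$. A local maximum jumps down by $2$ at rate $\frac{s_x+a}{s_x+a-1}$.

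There is a particle at $x+\frac12$ if $s_{x+1}<s_x$, and a hole otherwise. Put
$$h(x)=\frac{s_x-x}2,\qquad g(x)=\frac{s_x+x}{2},\qquad \mathcal O(x)=h(x)(g(x)+a).$$
Thus $h(x)$ counts particles to the right of $x$, and $g(x)$ counts holes to its left. We add time as a second argument when needed. For a scaling parameter $N$, define
$$\Xi_N(t)=\sum_y\delta_{y/N},\qquad Y_N(t)=\frac{h(0,N^2t)^2}{N},$$
where $y$ runs over the particles in $(0,\infty)$ and the holes in $(-\infty,0)$ at time $N^2t$.

We consider point measures on $\mathbb R\setminus\{0\}$ that are finite outside each neighbourhood of $0$. Convergence is tested against bounded continuous functions vanishing near $0$. Let $\mathcal X$ be the set of such measures $\xi$ with $\sum_{y\in\xi}y^2<\infty$. For $t>0$ put
$$\sigma(t)=\sqrt{t/\pi},\qquad \nu_t(dz)=\sigma(t)z^{-2}e^{-z^2/4t}\,dz,$$
$$m_t(y,dz)=e^{-y^2/4t}\Big(1+\big(\tfrac{yz}{2t}-1\big)e^{yz/2t}\Big)\nu_t(dz).$$
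The measure $m_t(y,\cdot)$ is nonnegative and has mass $\rho_t(y)=1-e^{-y^2/4t}$; see (4.1). For $\xi\in\mathcal X$, let $K_t(\xi)$ be the law of the following pair $(\Xi,Y)$.

1. Independently, each $y\in\xi$ dies with probability $1-\rho_t(y)$, or moves to $dz$ with probability $m_t(y,dz)$. The number $M$ of survivors is finite.
2. Sample a gamma variable $\Gamma$ of shape $a+M$ and scale $1$.
3. Let $\Xi$ consist of the survivors and a Poisson process of intensity $\Gamma\nu_t$. Put $Y=\sigma(t)\Gamma$.

**Theorem 3.** Take deterministic initial states, depending on $N$, such that
$$\Xi_N(0)\to\xi,\qquad \mathcal O(x,0)\le C_0(N+|x|)\quad\text{for all }x,N.\tag{1.3}$$

(i) The finite-dimensional distributions of $(\Xi_N(t),Y_N(t))_{t>0}$ converge to those of the Markov process $(\Xi(t),Y(t))$ with transition kernels $K_t$ and $\Xi(0)=\xi$.

(ii) The process $Y$ has a continuous version. With $s$ interpolated linearly in space,
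$$N^{-1/2}s_{\chi\sqrt N}(N^2t)\ \Longrightarrow\ \sqrt{\chi^2+4Y(t)}$$
in law, locally uniformly in $(\chi,t)\in\mathbb R\times(0,\infty)$. For step initial data $s_x(0)=|x|$, this holds on $\mathbb R\times[0,\infty)$ with $Y(0)=0$.

Step initial data satisfy (1.3) with $\xi=0$, since $\mathcal O(x,0)=ax_-$, where $x_-=\max(-x,0)$.

**Theorem 4.** (i) The ranked numbers $z^2/2$, $z\in\Xi(t)$, have the same transition kernels as the ranked block masses of the self-similar $(\frac12,\frac a2)$ interval partition evolution of Forman–Rizzolo–Shi–Winkel [FRSW].

(ii) For step initial data, the ranked numbers $z^2/4t$, $z\in\Xi(t)$, form a Poisson–Dirichlet $\mathrm{PD}(\frac12,\frac a2)$ sequence multiplied by an independent $\mathrm{Gamma}(a/2)$ variable.

(iii) For step initial data, $0<t_1<\dots<t_n$ and $\theta_k\ge0$,
$$\mathbb E\,e^{-\sum_k\theta_kY(t_k)}=\det\Big[\delta_{jk}+\frac{\theta_k}{\sqrt\pi}\Big(\sqrt{t_k}-\sqrt{(t_k-t_j)_+}\Big)\Big]_{j,k=1}^{n}{}^{-a}.\tag{1.4}$$

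The case $n=1$ of (1.4) is Borodin's gamma law. In general (1.4) says that $Y$ is permanental in the sense of [EK]; related determinants occur for local times of one-sided Lévy processes [LZ]. The case $n=2$ gives
$$\operatorname{Corr}(Y(t_1),Y(t_2))=1-\sqrt{1-t_1/t_2}.$$

Comment 4 after [B, Theorem 11.2] states that the dependence of the gamma variable on space and time may be removed. Theorem 3 confirms this for space. In time, $Y(t)/\sqrt t$ has a fixed law but is not a single random variable. Moreover, $\mathbb E[Y(t_1)Y(t_2)]/(a(a+1))$ depends on $a$, so independence of the dynamic parameter fails at time-like separated points.

## 2. Proof of Theorem 1

We adapt the local relation method of [BG, BK]. Put $e=u+v$ and
$$Q_k=(u-q^k)(v-q^k)=uv+q^{2k}-q^ke.$$
The product $uv$ is deterministic at each face. Fix a vertex $(x,y)$, and write $b=b_x$, $c=c_y$ and $R(z)=\frac{1-qcz}{1-cz}$.

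**A four-point relation.** Let
$$A=\frac{1-q\zeta}{1-\zeta},\qquad B=\frac{q\zeta-q^{-\Lambda}}{1-\zeta},\qquad C=\frac{q^{-\Lambda}-\zeta}{1-\zeta}.$$
These satisfy
$$A-1=-(B+C)=\frac{(1-q)\zeta}{1-\zeta},\qquad B+qC=-\frac{(1-q)q^{-\Lambda}}{1-\zeta}.\tag{2.1}$$
Let $\mathbb E'$ denote averaging over the choice at the vertex. We claim that for every $l$,
$$\mathbb E'Q_l(NE)=AQ_l(SE)+BQ_l(SW)+CQ_l(NW).\tag{2.2}$$

It suffices to check this for the functions $1$, $uv$ and $e$. If $SE$ carries $(u,v)$, then $SW$ carries $(q^ku,q^{\Lambda-k}v)$ and $NW$ carries $(q^{k+j}u,q^{\Lambda-k+1-j}v)$. The face $NE$ carries $(u,qv)$ with probability $\pi_j$, and $(qu,v)$ otherwise.

For $1$ and $uv$ we need $A+B+C=1$ and $A+q^\Lambda(B+qC)=q$. Both follow from (2.1). For $e$,
$$\mathbb E'e(NE)-e(SE)=(1-q)(\pi_j(u-v)-u)=\frac{1-q}{1-\zeta}\cdot
\begin{cases}\zeta(u+v)-\zeta q^ku-q^{-k}v,&j=0,\\ \zeta(u+v)-q^{k-\Lambda}u-\zeta q^{\Lambda-k}v,&j=1.\end{cases}$$
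By (2.1) this equals $(A-1)e(SE)+Be(SW)+Ce(NW)$, proving (2.2).

We also have
$$F_{NE}=AF_{SE}+BF_{SW}+CF_{NW}.\tag{2.3}$$
Indeed, $R-A$ and $(B+CR)\frac{b-z}{b-q^{-\Lambda}z}$ both equal $\frac{(1-q)c(z-b)}{(1-\zeta)(1-cz)}$.

**A two-body relation.** Passing from $SE$ to $NE$ multiplies exactly one of $u,v$ by $q$. Substitution gives, in either case,
$$Q_l(NE)Q_{l+1}(NE)-(1+q)Q_l(SE)Q_{l+1}(NE)+qQ_l(SE)Q_{l+1}(SE)=0.\tag{2.4}$$
The integral in (1.1) obeys the same relation in any two consecutive arguments. To see this, note that
$$R(z)R(z')-(1+q)R(z')+q=\frac{(1-q)c(z-qz')}{(1-cz)(1-cz')}.$$
The factor $z-qz'$ cancels a denominator, and the remaining integrand is antisymmetric in $z,z'$.

**Induction.** We induct on $\sum_k(x_k+y_k)$. Suppose some face of the chain has both coordinates positive. Among such faces choose $NE=(x,y)$ with $x+y$ maximal, and let $m$ be its multiplicity. The earlier distinct faces have second coordinate at most $y-1$. The later ones have first coordinate at most $x-1$. Their heights are therefore determined by vertices that can be sampled before $(x,y)$.

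Take either side of (1.1), and let $T_i$ be its value when the first $m-i$ copies of $NE$ are replaced by $SE$. The two-body relation gives $T_{i+1}-T_i=q(T_i-T_{i-1})$, so
$$T_m=T_0+(1+q+\dots+q^{m-1})(T_1-T_0).$$
By (2.2) or (2.3), $T_1=AT_0+BT_{SW}+CT_{NW}$, where the subscript replaces the one remaining copy of $NE$. The arguments of $T_0$, $T_{SW}$ and $T_{NW}$ are chains with smaller coordinate sum. This completes the induction step.

**Boundary chains.** It remains to treat chains in which every face has a zero coordinate. If $y_1=0$, both sides vanish: $u(P_1)=1$, and the integrand has no pole inside the $z_1$-contour. Otherwise all $x_k=0$, and the left side is $\prod_k(q^{y_k}-q^{k-1})$.

On the right, choose distinct radii for the different variables and expand the $z_n$-contour. The points $\infty$ and $0$ together contribute the factor $q^{y_n-n+1}-1$. The residue at $z_n=z_i/q$ integrates to zero in $z_i$. Indeed, the zeros of $F_{(0,y_n)}(z_i/q)$ cancel the poles of $F_{(0,y_i)}(z_i)$ because $y_i\le y_n$, and the new denominators $z_j-z_i$ cancel against the Vandermonde numerator. Induction on $n$ gives the same product. ∎

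## 3. Proof of Theorem 2

Put $W_n(u)=\prod_{k=0}^{n-1}(u-q^k)$. Then $W_n(u/q)=r_n(u)W_n(u)$, where
$$r_n(u)=1+(q^{-n}-1)\frac u{u-1}.$$
Formula (1.2) is equivalent to
$$p\frac u{u-1}+(1-p)\frac v{v-1}=\frac\omega{\omega-1}.$$
Consequently
$$pW_n(u/q)W_n(v)+(1-p)W_n(u)W_n(v/q)=r_n(\omega)W_n(u)W_n(v),\tag{3.1}$$
and this extends to $u=1$ by continuity. Since $r_n(0)=1$, each move also multiplies $W_n(w)$ by exactly $r_n(\omega)$.

Let $P_1,\dots,P_n$ be a chain on the path, so that $P_1$ is visited last. Condition on $h^\circ$, and average $\prod_kQ_{k-1}(P_k)$ over the moves in reverse order. Use (3.1) with index $1$ between $P_1$ and $P_2$, with index $2$ between $P_2$ and $P_3$, and so on back to the start.

The result is $rW_n(q^{y_0})W_n(\gamma)$, where $r$ is the product of all the multipliers. The same reduction gives $\prod_k(w(P_k)-q^{k-1})=rW_n(q^{y_0})$. As $w=q^{h^\circ}$ at each face, the sampled values satisfy
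$$\mathbb E\Big[\prod_kQ_{k-1}(P_k)\,\Big|\,h^\circ\Big]=W_n(\gamma)\prod_k\big(q^{h^\circ(P_k)}-q^{k-1}\big).$$

Apply Theorem 1 with parameters $0$ and $\gamma$. It shows that the sampled values and the IRF model give the same expectation to every product $\prod_kQ_{k-1}(P_k)$. By induction on degree, these products span all polynomials in the variables $e(P)$ on the path. For generic parameters $e(P)$ determines $u(P)$. Both laws have finite support, so they agree.

Now let $0<q<1$ and $\gamma\le0$, so that $v\le0$. If $w\le u\le1$, then
$$p=\frac{1-u}{1-\omega}\cdot\frac{\omega-v}{u-v}\in[0,1].$$
We have $p=0$ when $u=1$, and $p=1$ when $\omega=u$. Hence the inequalities $w\le u\le1$ persist. ∎

**General spins.** For arbitrary $\Lambda_x$, perform the $j$ occupied moves, reaching $(u,v)$ with $u=q^h$. Put $\varkappa=q^{j-\Lambda_x}uv$ and $e_k=q^k+\varkappa q^{-k}$. Replace the empty moves by one move to $(q^i,\varkappa q^{-i})$, $0\le i\le h$, with weight
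$$\sum_{n=i}^h\frac{(-1)^nq^{-\binom n2}W_n(u)W_n(v)}{\prod_{0\le k\le n,\,k\ne i}(e_i-e_k)}.$$
We have $W_n(q^i)W_n(\varkappa q^{-i})=(-1)^nq^{\binom n2}\prod_{k<n}(e_i-e_k)$. Newton's interpolation formula therefore shows that this move preserves the mean of $W_n(u)W_n(v)$ for all $n\ge0$. The proof of equality in law is unchanged. We make no positivity claim for these weights.

## 4. The limiting kernel

From now on we use the notation of Section 1.3. Let $B_t$ be a centred Gaussian variable of variance $2t$, let $\kappa_t$ be its density, and write $P_t\mu=\kappa_t*\mu$.

The function $1+(w-1)e^w=\sum_{n\ge2}(n-1)w^n/n!$ is nonnegative, since $e^{-w}\ge1-w$. Integrate this series term by term using Gaussian moments. With $b=y^2/2$, $r=1/(2t)$ and $\lambda\ge0$, we get
$$\int e^{-\lambda z^2/2}m_t(y,dz)=e^{-br}\sum_{j\ge1}\frac{(br)^j}{j!}\Big(\frac r{r+\lambda}\Big)^{j-\frac12}
=e^{-br}\sqrt{\frac{r+\lambda}r}\Big(e^{br^2/(r+\lambda)}-1\Big).\tag{4.1}$$
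At $\lambda=0$ this is $\rho_t(y)$.

Let $I(y)$ be the open interval between $0$ and $y$. For $\chi\ne0$, let $H_\chi=\{y:\chi\in I(y)\}$ be the half-line beyond $\chi$. Given $(\xi,Y)\in\mathcal X\times[0,\infty)$, define
$$Z(\chi)=|\chi|\,\xi(H_\chi)+a\chi_-\quad(\chi\ne0),\qquad Z(0)=Y.$$
Let $\mathcal D$ be the symmetric function given for $\chi_1\ge\dots\ge\chi_n$ by
$$\mathcal D(\chi_1,\dots,\chi_n;\xi,Y)=\prod_{k=1}^n\big(Z(\chi_k)-(k-1)\chi_k\big).$$

Throughout, $\mu$ is a finite linear combination of point masses and Gaussian measures such that
$$c(\mu):=1-\int\chi_-\,\mu(d\chi)>0.$$
Define
$$f_\mu(y)=\frac1{c(\mu)}\int_{I(y)}|\chi|\,\mu(d\chi),\qquad 
G_\mu(\xi,Y)=c(\mu)^{-a}e^{\mu(\{0\})Y/c(\mu)}\prod_{y\in\xi}(1+f_\mu(y)).$$
The product converges because $|f_\mu(y)|\le C\min(1,y^2)$. We omit the argument $Y$ when it plays no role.

**Lemma 5.** If $\mu\ge0$, then $G_\mu=\sum_{n\ge0}\frac1{n!}\int\mathcal D\,d\mu^{\otimes n}$, and $\mathcal D\ge0$.

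*Proof.* For finite sets $A_1\supset\dots\supset A_m$ and $S\subset\{1,\dots,m\}$, let $\iota(S)$ count the choices of distinct elements $y_i\in A_i$, $i\in S$. With $(b)_m$ the rising factorial,
$$\prod_{l=1}^m(|A_l|+b+l-1)=\sum_S(b+|S|)_{m-|S|}\,\iota(S).\tag{4.2}$$
Indeed, for $1\notin S$ we have $\iota(S\cup\{1\})=(|A_1|-|S|)\iota(S)$. The terms for $S$ and $S\cup\{1\}$ thus sum to $(|A_1|+b)(b+1+|S|)_{m-1-|S|}\iota(S)$, and (4.2) follows by induction.

For a tuple $(\chi_i)_{i\in S}$, define $J(\chi_S)$ as follows. Count the assignments of distinct points $y_i\in\xi$, with $y_i\in H_{\chi_i}$, to the nonzero coordinates. Multiply by $|\chi_i|$ for each nonzero coordinate and by $Y$ for each zero coordinate.

The factors of $\mathcal D$ with $\chi_k\ge0$ multiply to $J$ of those coordinates. To the remaining factors apply (4.2) with $b=a+\#\{k:\chi_k\ge0\}$. This gives
$$\mathcal D(\chi_1,\dots,\chi_n)=\sum_{S\subset\{1,\dots,n\}}(a+|S|)_{n-|S|}\,J(\chi_S)\prod_{i\notin S}(\chi_i)_-.$$
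All terms are nonnegative. With $c=c(\mu)$, the series in the lemma equals
$$\sum_{k,m\ge0}\frac{(a+k)_m(1-c)^m}{k!\,m!}\int J\,d\mu^{\otimes k}=\sum_{k\ge0}\frac{c^{-a-k}}{k!}\int J\,d\mu^{\otimes k}=G_\mu.\qquad∎$$

**Lemma 6.** Suppose either that $\mu\ge0$ and $c(P_t\mu)>0$, or that $\mu\le0$ and $f_\mu\ge-1$. If $(\Xi,Y)\sim K_t(\xi)$, then
$$\mathbb E\,G_\mu(\Xi,Y)=G_{P_t\mu}(\xi).$$
In the second case we also have $f_{P_t\mu}\ge-1$.

*Proof.* For $\chi\ne0$ we claim that
$$\mathbb E(\chi+B_t)_--\chi_-=|\chi|\,\nu_t(H_\chi),\tag{4.3}$$
$$\int_0^yx\kappa_t(x-\chi)\,dx=|\chi|\,\big(\rho_t(y)\nu_t(H_\chi)+m_t(y,H_\chi)\big).\tag{4.4}$$
Let $\ell(\chi)$ denote either left side. It vanishes at $\pm\infty$. Direct differentiation shows that $\ell-\chi\ell'$ equals, respectively,
$$2t\kappa_t(\chi)\qquad\text{and}\qquad 2t\kappa_t(\chi)+(y\chi-2t)\kappa_t(\chi-y).$$
These are $\chi^2$ times the densities of the measures on the right. Integrating $(\ell/\chi)'$ over $H_\chi$ proves both identities. At $\chi=0$ the left sides equal $\sigma(t)$ and $\rho_t(y)\sigma(t)$.

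Write $c=c(\mu)$, $f=f_\mu$ and $U=\sigma(t)\mu(\{0\})/c+\int f\,d\nu_t$. Integrating (4.3) and (4.4) against $\mu$ gives
$$c(P_t\mu)=c(1-U),\qquad 1+f_{P_t\mu}(y)=1-\rho_t(y)+\frac{\int(1+f(z))\,m_t(y,dz)}{1-U}.\tag{4.5}$$
In both cases $U<1$, and the second identity gives the last assertion of the lemma.

Given the survivors, the Poisson points and the exponential factor of $G_\mu$ together have mean $\mathbb Ee^{\Gamma U}=(1-U)^{-a-M}$. Now average over the independent fates of the points of $\xi$. By (4.5) the result is $G_{P_t\mu}(\xi)$. Monotone or bounded convergence justifies the infinite product. ∎

Take $\mu=\sum_k\varepsilon_k\delta_{\chi_k}$ with small $\varepsilon_k>0$ in Lemmas 5 and 6, and compare coefficients of $\varepsilon_1\cdots\varepsilon_n$. For every $\chi\in\mathbb R^n$ we obtain
$$\mathbb E\,\mathcal D(\chi;\Xi,Y)=\mathbb E\,\mathcal D(\chi+\mathbf B_t;\xi),\qquad(\Xi,Y)\sim K_t(\xi),\tag{4.6}$$
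where $\mathbf B_t$ consists of $n$ independent copies of $B_t$.

## 5. Proof of Theorem 3(i)

### 5.1. Duality and moment bounds

All jump rates are at most $2$. The size $\sum_x(s_x-|x|)/2$ increases at rate at most one plus its value. The process is therefore nonexplosive, the size has all moments, and Dynkin's formula applies to functions of polynomial growth in the size.

Let $\mathcal L$ be the generator and $\Delta$ the discrete Laplacian. Then $\mathcal L\mathcal O=\Delta\mathcal O$: both sides equal $s_x+a$ at a local minimum, $-(s_x+a)$ at a local maximum, and $0$ elsewhere. Put
$$Q_k(x)=(h(x)-k)(g(x)+a+k)=\mathcal O(x)-k(x+a+k).$$
Let $D(\mathbf x;s)=\prod_{k=1}^nQ_{k-1}(x_k)$ for $x_1\ge\dots\ge x_n$, extended symmetrically.

We have $\mathcal LQ_k=\Delta Q_k$. Checking separately a particle and a hole at $x+\frac12$ gives
$$Q_k(x)Q_{k+1}(x)+Q_k(x+1)Q_{k+1}(x+1)=2Q_k(x+1)Q_{k+1}(x).$$
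So for distinct $x_k$, the function $\mathcal LD$ equals the generator of the ordinary $n$-particle SSEP applied to $D$ in $\mathbf x$. That generator is bounded on polynomially weighted sup-norm spaces. By uniqueness for the linear evolution equation,
$$\mathbb E\,D(\mathbf x;s(T))=\mathbb E\,D(\mathbf X(T);s(0)).\tag{5.1}$$
Here $\mathbf X$ is the stirring process started at the distinct points $\mathbf x$, in which each bond exchanges its contents at rate $1$. This is the symmetric case of the duality in [BC].

Each $X_i$ is a simple random walk of total rate $2$. Let $p_T$ be its transition kernel. For every $\beta>0$,
$$p_T(x)+(1+T)|\partial_Tp_T(x)|\le C_\beta(1+T)^{-1/2}e^{-\beta|x|/\sqrt{1+T}}.\tag{5.2}$$
This standard estimate follows by shifting the contour of the Fourier integral by $\pm i\beta/\sqrt{1+T}$.

For $i\ne j$, the bracket $\langle X_i,X_j\rangle_T$ is minus the time the two particles spend adjacent. The distance $|X_i-X_j|$ has drift $2$ when they are adjacent and drift $0$ otherwise, so this time has mean at most $\sqrt{2T}$. The martingale central limit theorem gives
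$$(\mathbf X(N^2t)-\mathbf X(0))/N\Rightarrow\mathbf B_t.\tag{5.3}$$

The integers $h(x_k)\ge0$ are nondecreasing in $k$, so $D\ge0$. Take $x_k=x-k+1$. Then $h(x_k)\ge h(x)$ and $g(x_k)+k-1\ge g(x)$. Separating the cases $h(x)\ge2n$ and $h(x)<2n$ gives
$$\mathcal O(x)^n\le2^nD(x,x-1,\dots,x-n+1)+C(1+|x|)^n.$$
In the other direction,
$$D(\mathbf y)\le C\sum_k(\mathcal O(y_k)+|y_k|+1)^n.\tag{5.4}$$
Combining these with (5.1),
$$\mathbb E\,\mathcal O(x,T)^n\le C(1+|x|)^n+C\sum_{j=0}^{n-1}\sum_yp_T(y-x+j)(\mathcal O(y,0)+|y|+1)^n.\tag{5.5}$$
In particular, under (1.3), for each $n$ and $t_0$,
$$\|\mathcal O(x,T)\|_n\le C(N+|x|),\qquad 0\le T\le t_0N^2.\tag{5.6}$$

### 5.2. One transition

Call a sequence of states $s^N$ *tame* if, for every integer $r\ge1$, the quantities
$$A_{N,r}(s^N)=\frac1N\sum_ye^{-|y|/N}\big(\mathcal O(y)/N\big)^r$$
are bounded in $N$.

**Proposition 7.** Suppose the initial states $s^N$ are tame and $\Xi_N(0)\to\xi\in\mathcal X$. Fix $t>0$, and construct $Z$ from $(\Xi,Y)\sim K_t(\xi)$. If integers $x_k=x_k^N$ satisfy $x_k/N\to\chi_k$, then
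$$\big(\mathcal O(x_k,N^2t)/N\big)_{k\le n}\Rightarrow(Z(\chi_k))_{k\le n}.\tag{5.7}$$
Moreover, $(\Xi_N(t),Y_N(t))\Rightarrow(\Xi,Y)$.

*Proof.* For $|x|\le CN$, (5.2) gives $p_{N^2t}(y-x)\le C'N^{-1}e^{-|y|/N}$. By tameness and (5.5), all moments of $\mathcal O(x,N^2t)/N$ are bounded.

Suppose first that the $x_k$ are distinct. If $y^N/N\to y$, where $y\ne0$ is not a point of $\xi$, then
$$\mathcal O(y^N,0)/N\to|y|\,\xi(H_y)+ay_-.$$
By (5.3) and the extended continuous mapping theorem,
$$N^{-n}D(\mathbf X(N^2t);s^N)\Rightarrow\mathcal D(\chi+\mathbf B_t;\xi).$$
The variables on the left are bounded in $L^2$, by (5.4) and tameness. Hence (5.1) and (4.6) give
$$N^{-n}\mathbb E\,D(\mathbf x;s(N^2t))\to\mathbb E\,\mathcal D(\chi;\Xi,Y).\tag{5.8}$$

To remove the distinctness assumption, note that
$$(\mathcal O(x+1)-\mathcal O(x))_+\le h(x)\le\sqrt{\mathcal O(x)}\qquad(x\ge0),$$
$$(\mathcal O(x)-\mathcal O(x+1))_+\le g(x)+a\le\sqrt{\mathcal O(x)}+a\qquad(x<0).$$
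If $x/N$ converges, the case $n=1$ of (5.8) shows that $\mathcal O(x+1)-\mathcal O(x)$ has mean $o(N)$ at time $N^2t$. By the two inequalities, its $L^1$ norm is $o(N)$. By the moment bounds, so is every $L^r$ norm. We may therefore replace $x_1\ge\dots\ge x_n$ by the distinct points $x_k-k$, and (5.8) holds in general.

Since $Q_k(x)/N=\mathcal O(x)/N-kx/N+o(1)$, induction on degree in (5.8) gives convergence of all mixed moments in (5.7). Each $Z(\chi)$ has a finite exponential moment. Indeed, $M$ is a sum of independent Bernoulli variables with summable means, and $\nu_t(H_\chi)<\infty$ for $\chi\ne0$. The method of moments proves (5.7).

Finally, use $\mathcal O=h(h+x+a)=(g-x)(g+a)$. At time $N^2t$, the following quantities tend to zero in probability:

* $h(x)-\mathcal O(x)/x$, if $x/N\to\chi>0$;
* $g(x)+a-\mathcal O(x)/|x|$, if $x/N\to\chi<0$;
* $Y_N(t)-\mathcal O(0)/N$.

Thus $Y_N(t)$ and any finitely many counts $\Xi_N(t)(H_\chi)$ converge jointly to $Y$ and the counts $\Xi(H_\chi)$. This is the standard criterion for the asserted convergence of point measures. ∎

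### 5.3. Iteration

Assumption (1.3) implies tameness. It also implies that $|\chi|\xi(H_\chi)$ is bounded near $0$. Hence $\sum_{y\in\xi}y^2=2\int|\chi|\xi(H_\chi)\,d\chi<\infty$. Proposition 7 gives convergence at one time.

Suppose convergence holds jointly at $t_1<\dots<t_m$. By (5.6), each $A_{N,r}(s(N^2t_m))$ has bounded mean. From any subsequence we can extract a further one along which all these quantities converge in law, jointly with $(\Xi_N(t_i),Y_N(t_i))_{i\le m}$. By Skorokhod representation we may assume almost sure convergence.

The states at time $N^2t_m$ are determined by $\Xi_N(t_m)$. They are now almost surely tame, with limit $\Xi(t_m)\in\mathcal X$. By the Markov property and Proposition 7, the conditional law at $t_{m+1}$ converges almost surely to $K_{t_{m+1}-t_m}(\Xi(t_m))$. Bounded convergence completes the induction. ∎

## 6. Proof of Theorem 3(ii)

We use the identity
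$$(s_x+a)^2=4\mathcal O(x)+(x+a)^2.\tag{6.1}$$
Fix $\chi$ and put $x=\lfloor\chi\sqrt N\rfloor$. Apply (5.7) to the two points $x$ and $0$. It gives $(\mathcal O(x,N^2t)-\mathcal O(0,N^2t))/N\to0$ in probability. Part (i) and (6.1) now give the claimed finite-dimensional limits.

The rescaled height is $1$-Lipschitz in $\chi$. It therefore remains to prove tightness in time, with continuous limits, for each fixed $\chi$. All microscopic times below lie in $[0,t_0N^2]$.

Let $M_y(T)=\mathcal O(y,T)-\mathcal O(y,0)-\int_0^T\Delta\mathcal O(y,r)\,dr$. Then
$$V(T):=\mathcal O(x,T)-\mathbb E\,\mathcal O(x,T)=\int_0^T\sum_yp_{T-r}(y-x)\,dM_y(r).$$
Put
$$\beta_y=(s_y+a+1)^2\,\mathbf 1\{y\text{ is a local extremum}\}.$$
The martingales $M_y$ have no common jumps. The jumps of $M_y$ have rate at most $2$ and size at most $\sqrt{\beta_y}$. For deterministic $w(r,y)$, the Burkholder–Rosenthal inequality gives
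$$\mathbb E\Big|\int\sum_yw\,dM_y\Big|^8\le C\Big(\int\Big\|\sum_yw^2\beta_y\Big\|_4dr\Big)^4+C\int\sum_yw^8\,\mathbb E\beta_y^4\,dr.\tag{6.2}$$

**Bounds on the noise.** By (5.6) and (6.1),
$$\|\beta_y\|_4\le C(N+(y-x)^2).\tag{6.3}$$
We need a better bound on average, namely
$$\Big\|\sum_{|y-x|\le R}\beta_y\Big\|_4\le CR(N+R),\qquad R\ge1.\tag{6.4}$$
For $R\le\sqrt N$ this follows from (6.3).

For larger $R$ we use that extrema are sparse. At an extremum, $h(y-1)-h(y+1)=1$. Also $(1+y)h(y)\le\mathcal O(y)$ for $y\ge0$. Summation by parts gives, for any integer $R'\ge1$,
$$\sum_{y=1}^{R'}y^2\mathbf 1\{y\text{ is an extremum}\}\le\sum_{y=0}^{R'}(4y+1)h(y)\le4\sum_{y=0}^{R'}\mathcal O(y).$$
The same argument with $g$ applies to negative $y$. By (6.1),
$$\sum_{|y|\le R'}\beta_y\le C\sum_{|y|\le R'}(\mathcal O(y)+1).$$
Take $R'=\lceil R\rceil+|x|\le CR$ and use (5.6). This proves (6.4).

For $1\le\ell\le CN$ put $E_\ell(y)=\ell^{-1}e^{-|y-x|/\ell}$. Summing (6.4) over the radii $\ell,2\ell,\dots$, and using (6.3), we obtain
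$$\Big\|\sum_yE_\ell^2\beta_y\Big\|_4\le\frac{CN}\ell,\qquad 
\sum_yE_\ell^8\,\mathbb E\beta_y^4\le C(N^4\ell^{-7}+\ell)\le\frac{CN^4}{\ell^{3}}.\tag{6.5}$$

**Time increments.** Let $S\le T$ and $\delta=1+T-S$. Split the integrals for $V(T)$ and $V(S)$ at $r=(S-\delta)_+$.

The two later parts have weights $p_\tau(y-x)\le CE_{\sqrt{1+\tau}}(y)$ with $0\le\tau\le2\delta$. By (5.2), the difference of the earlier parts has weight at most $C(\delta/\tau)E_{\sqrt{1+\tau}}(y)$, where $\tau=S-r\ge\delta$.

By (6.5), in each of these three cases the first integral on the right of (6.2) is at most
$$CN\int_0^\infty\min(1,\delta^2/\tau^2)(1+\tau)^{-1/2}d\tau\le CN\sqrt\delta.$$
The second is at most $CN^4\int_0^\infty(1+\tau)^{-3/2}d\tau$. Consequently
$$\mathbb E\Big|\frac{V(T)-V(S)}N\Big|^8\le C\Big(\frac{1+T-S}{N^2}\Big)^2.$$
By Kolmogorov's criterion, the processes $V(N^2t)/N$, interpolated linearly between integer microscopic times, are tight in $C[0,t_0]$.

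By (1.3) and (5.2), the functions $t\mapsto\mathbb E\,\mathcal O(x,N^2t)/N$ are uniformly bounded and uniformly Lipschitz on each $[\varepsilon,t_0]$. For step initial data, $\partial_T\mathbb E\,\mathcal O(x,T)=ap_T(x)$. In that case they are uniformly $\frac12$-Hölder on $[0,t_0]$, with initial values tending to $0$.

Identity (6.1) transfers tightness to the interpolation of $s_x/\sqrt N$. The number of jumps at $x$ in a unit time interval is dominated by a Poisson variable of mean $2$. With probability tending to $1$, interpolation therefore changes $s_x$ by at most $C\log N$ on $[0,t_0N^2]$. This is negligible compared with $\sqrt N$. ∎

## 7. Proof of Theorem 4

**(i) and (ii).** We use Pitman–Yor [PY, Proposition 21] in the following form. Let $\Gamma_d\sim\mathrm{Gamma}(d)$. Given $\Gamma_d$, take a Poisson process on $(0,\infty)$ of intensity
$$\frac{\Gamma_d}{2\sqrt\pi}\,m^{-3/2}e^{-m}\,dm.$$
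Its ranked points form a $\mathrm{PD}(\frac12,\frac d2)$ sequence multiplied by an independent $\mathrm{Gamma}(d/2)$ variable. This intensity is the image of $\Gamma_d\nu_t$ under $z\mapsto z^2/4t$. Taking $d=a$ proves (ii).

The kernel of [FRSW, §1.1], with parameters $(\frac12,\frac a2)$ and $r=1/(2t)$, acts on block masses as follows. Independently, each mass $b$ dies with probability $e^{-br}$. Otherwise it produces one mass whose Laplace transform is the right side of (4.1) divided by $1-e^{-br}$, together with an independent family $r^{-1}\mathrm{Gamma}(\frac12)\,\mathrm{PD}(\frac12,\frac12)$. An independent family $r^{-1}\mathrm{Gamma}(\frac a2)\,\mathrm{PD}(\frac12,\frac a2)$ immigrates.

In the definition of $K_t$, write $\Gamma$ as the sum of independent variables: one $\mathrm{Gamma}(a)$, and one $\mathrm{Gamma}(1)$ for each survivor. Split the Poisson process accordingly. By (4.1) and the Pitman–Yor result, the map $z\mapsto z^2/2$ gives exactly the kernel just described. This proves (i).

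**(iii).** Put $t_0=0$. For $j=n,n-1,\dots,0$ define
$$c_j=1+\sum_{k>j}\theta_kc_k\,\sigma(t_k-t_j),\qquad \mu_j=-\sum_{k>j}\theta_kc_k\,P_{t_k-t_j}\delta_0.$$
Then $c(\mu_j)=c_j$. For $j\ge1$,
$$e^{-\theta_jY}G_{\mu_j}=G_{\mu_j-\theta_jc_j\delta_0},\qquad P_{t_j-t_{j-1}}(\mu_j-\theta_jc_j\delta_0)=\mu_{j-1}.$$
Start from $\mu_n=0$ and apply the second case of Lemma 6 repeatedly. Its hypothesis persists, because an atom at $0$ does not change $f_\mu$. For every initial $\xi$ we obtain
$$\mathbb E\,e^{-\sum_k\theta_kY(t_k)}=c_0^{-a}\prod_{y\in\xi}(1+f_{\mu_0}(y)).$$
For step initial data the product is empty.

Let $U_{jk}=\theta_k\sigma((t_k-t_j)_+)$ and $v_k=\theta_k\sigma(t_k)$. The matrix $U$ is strictly upper triangular, and $(c_1,\dots,c_n)^{\mathsf T}=(I-U)^{-1}\mathbf 1$. By the matrix determinant lemma,
$$c_0=1+v^{\mathsf T}(I-U)^{-1}\mathbf 1=\det(I-U+\mathbf 1v^{\mathsf T}).$$
This is the determinant in (1.4). ∎
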